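\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\ex{\mathbf e}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On $(s,s+2k)$-core partitions with distinct parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Yan, Qin, Jin and Zhou proved that for odd $s$ there are $2^{s-1}$ partitions with distinct parts that are $(s,s+2)$-cores. We treat every larger even difference. For fixed $k\geq2$, the number of $(s,s+2k)$-cores with distinct parts is asymptotic to a constant times $2^ss^{1-3k/2}$. The rescaled size of a random one converges, with all moments, to an explicit functional of $k$ independent Brownian excursions, which gives the average size. We prove these results for coprime pairs $(s,t)$ on every line $bs-at=2k$, with difference $2$ as the only exception. When $k$ grows with $s$, we obtain an explicit limit shape.

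\section{Introduction}

A {\em partition} is a weakly decreasing sequence $\lambda=(\lambda_1,\ldots,\lambda_m)$ of positive integers, and its {\em size} $|\lambda|$ is their sum. Its {\em Young diagram} has $\lambda_i$ left-justified boxes in row $i$. The {\em hook length} of a box counts the box itself, the boxes to its right and the boxes below it. The hook lengths $h_i=\lambda_i+m-i$ of the first column form the {\em $\beta$-set} $\beta(\lambda)$. This set determines $\lambda$, and
\begin{equation}\label{size}
|\lambda|=\sum_{i=1}^m h_i-\binom m2 .
\end{equation}
A partition is an {\em $s$-core} if no hook length is divisible by $s$. Equivalently, $h-s\in\beta(\lambda)$ whenever $h\in\beta(\lambda)$ and $h\geq s$. An {\em $(s,t)$-core} is both an $s$-core and a $t$-core. The parts are distinct exactly when $\beta(\lambda)$ has no two consecutive elements. For instance, $(5,4,2,1)$ has $\beta$-set $\{8,6,3,1\}$ and is a $(5,9)$-core with distinct parts.

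Throughout, $s$ and $t$ are coprime. Anderson \cite{And} proved that there are $\frac1{s+t}\binom{s+t}{s}$ partitions that are $(s,t)$-cores. Their average size is $(s-1)(t-1)(s+t+1)/24$, as conjectured by Armstrong \cite{AHJ} and proved by Johnson \cite{Joh}. Even-Zohar \cite{EZ} found the limit law of the size.

Let $N(s,t)$ be the number of $(s,t)$-cores with distinct parts. Straub \cite{Str} asked for this number for general coprime pairs. He and Xiong \cite{Xio} proved Amdeberhan's conjecture \cite{Amd} that $N(s,s+1)$ is a Fibonacci number, and the pairs $(s,ms\pm1)$ were settled in \cite{NS,Str}. Yan, Qin, Jin and Zhou \cite{YQJZ} proved that $N(s,s+2)=2^{s-1}$ and found the largest size; other proofs of the count appear in \cite{BNY,Par}. The size is asymptotically normal for $t=s+1$ \cite{KST}. For $t=s+2$, Zaleski and Zeilberger \cite{ZZ} obtained polynomial expressions for its first seven moments. Recently Aydemir determined the largest size for all coprime pairs \cite{Ay1} and enumerated the families $(s,ms\pm2)$ and $(s,ms\pm3)$ \cite{Ay2}. As explained in \cite[Remark 5]{Ay2}, that enumeration does not extend to $(s,ms\pm r)$ with $r\geq4$, because the runs into which a $\beta$-set decomposes can then interlace.

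We determine the asymptotic number, the average size and the limit law for all even $r\geq4$. More generally, we consider the pairs satisfying
\begin{equation}\label{line}
bs-at=2k,\qquad a,b,k\geq1,\qquad \gcd(a,b)=1,\qquad (a,b,k)\neq(1,1,1).
\end{equation}
The sign of $bs-at$ is no restriction, since $s$ and $t$ may be exchanged. The excluded triple is the case of \cite{YQJZ}. Put
\[
n=s+t,\qquad B=\Big(\frac{n^n}{s^st^t}\Big)^{1/2}.
\]

\begin{theorem}\label{count}
Fix $a,b,k$ as in (\ref{line}). There is a constant $\kappa=\kappa(a,b,k)>0$ such that
\[
N(s,t)\sim\kappa\,B\,n^{1-3k/2}
\]
as $n\to\infty$ through coprime pairs with $bs-at=2k$. In particular, for each $k\geq2$ there is $\kappa_k>0$ such that $N(s,s+2k)\sim\kappa_k\,2^s s^{1-3k/2}$.
\end{theorem}

The exception is necessary, since $N(s,s+2)$ does not have order $2^ss^{-1/2}$. In the next two theorems, $\lambda$ is a uniformly random $(s,t)$-core with distinct parts.

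\begin{theorem}\label{law}
In the setting of Theorem \ref{count}, the variable $|\lambda|/(stn)$ converges in distribution, and with all moments, to
\[
\frac1{8k^2}\sum_{i=1}^k\int_0^1\ex_i(\tau)^2\,d\tau-\frac1{16k^3}\Big(\sum_{i=1}^k\int_0^1\ex_i(\tau)\,d\tau\Big)^2,
\]
where $\ex_1,\ldots,\ex_k$ are independent standard Brownian excursions. The average size satisfies
\begin{equation}\label{mean}
\E|\lambda|\sim\frac{24k-10-3\pi(k-1)}{384k^2}\;st(s+t).
\end{equation}
\end{theorem}

The limit does not depend on $a$ and $b$. For $k\geq2$ the constant in (\ref{mean}) is irrational, so the average size is not a rational function of $s$. This is in contrast with \cite{Joh,ZZ}.

Our estimates are uniform, and they allow $a$, $b$ and $k$ to grow. Let
\[
\Theta=\Big(\frac{stn}{2k}\Big)^{1/2},\qquad F(y)=\frac12\int_y^\infty e^{-2u^2}\,du .
\]

\begin{theorem}\label{shape}
Consider a sequence of coprime pairs satisfying (\ref{line}) for which $s/t$, $t/s$ and $(a+b)/k$ are bounded, $k\to\infty$ and $k=o(\sqrt{n/\log n})$. Then
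\[
N(s,t)=e^{O(k)}B\,(n/k)^{1-3k/2},
\]
and (\ref{mean}) still holds. Moreover, in probability, $|\lambda|/\Theta^2\to(8-\pi)/64$, the number of parts divided by $\Theta$ tends to $F(0)=\sqrt{\pi/32}$, and for every $y>0$,
\[
\Theta^{-1}\lambda_{\lceil\Theta F(y)\rceil}\longrightarrow y-F(0)+F(y).
\]
\end{theorem}

Taking $a=b=1$, we see that (\ref{mean}) covers all even differences $2k$ with $4\leq 2k=o(\sqrt{s/\log s})$. The constant $\kappa$ is obtained as a convergent series and not in closed form. We do not treat the lines on which $bs-at$ is odd, and Straub's request for an exact count for all pairs remains open.

The proofs view a core as a height function on a cylinder with $2k$ columns. We compare the uniform measure with two random growth processes that run along the cylinder in opposite directions. The comparison shows that the interlacing runs typically reduce to $k$ long ones, which begin and end near a single cross-section. Each long run contributes a factor $n^{-3/2}$, and the position of the cross-section contributes a factor $n$. Decompositions into runs are used on the $s$-abacus in \cite{Ay1,Ay2}, and a related quotient of the plane appears in \cite{Ay1}.

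\section{Proof of Theorem \ref{count}}

Put $p=a+b$ and $L=n/(2k)$. In order to cover all three theorems, we assume (\ref{line}) and
\begin{equation}\label{standing}
\Lambda^{-1}\leq t/s\leq\Lambda,\qquad p\leq\Lambda k,\qquad k\log n=o(L)
\end{equation}
for a fixed $\Lambda$, and we take $n$ large. The letters $c,C,\eta$ denote positive constants that depend only on $\Lambda$ and may change from line to line.

Identify $\Z/n\Z$ with $\{0,\ldots,n-1\}$. For $g:\Z/n\Z\to\Z_{\geq0}$, write $Y(x)=g(x)+x/n$. We call $g$ {\em admissible} if $g(0)=0$ and, for all $x$,
\[
Y(x)-Y(x-s)\in\{s/n,\,-t/n\},\qquad g(x)g(x+1)=0 .
\]

\begin{lemma}\label{encode}
Let $g(x)$ be the number of elements of $\beta(\lambda)$ congruent to $x$ modulo $n$. Then $\lambda\mapsto g$ is a bijection from $(s,t)$-cores with distinct parts to admissible functions.
\end{lemma}

\pf A partition is an $(s,t)$-core if and only if $\beta(\lambda)\cup\Z_{<0}$ is closed under subtracting $s$ and $t$. This set is then closed under subtracting $n$, and $nY(x)$ is the least integer of class $x$ outside it. The two closure conditions read $-t\leq nY(x)-nY(x-s)\leq s$, and the middle term is congruent to $s$ modulo $n$. The condition $g(0)=0$ says that $0\notin\beta(\lambda)$. Given this, $\beta(\lambda)$ has two consecutive elements exactly when $g(x)g(x+1)>0$ for some $x$. \qed

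The {\em step} from $x-s$ to $x$ is {\em up} if $Y$ increases and {\em down} otherwise. Independently of $g$, we call this step {\em opening} if $x<s$ and {\em closing} otherwise. Thus:
\begin{itemize}
\item on an opening step, up raises $g$ by one and down leaves $g$ unchanged;
\item on a closing step, up leaves $g$ unchanged and down lowers $g$ by one.
\end{itemize}
Among any $C$ successive steps there is one of each type.

A residue is {\em occupied} if $g(x)>0$ and {\em empty} otherwise. The occupied residues form the {\em support}. A {\em run} is a maximal string $x,x+s,\ldots,x+(\ell-1)s$ in the support, and $\ell$ is its length. A run is entered by an opening step and left by a closing step, and $g=1$ at both its ends. Conversely, a set is a support if it avoids $0$, has no two consecutive residues, and all its runs are entered and left in this way. The values of $g$ on a run form a {\em filling} of the run. Given the support, different runs are filled independently.

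We first collect some standard estimates for a single walk.

\begin{lemma}\label{walk}
Let $S$ start at $0$ and have independent steps, equal to $s/n$ with probability $t/n$ and to $-t/n$ with probability $s/n$. Let $\mu,\ell,K\geq1$.
\begin{itemize}
\item[(i)] The probability that $\min_{j\leq\ell}S_j\geq-\mu$ and $|S_\ell|\leq\mu$ is at most $C\mu^3\ell^{-3/2}$.
\item[(ii)] The probability that, in addition, $|S_j|\leq\mu$ for some $j\in[K,\ell-K]$ is at most $C\mu^6\ell^{-3/2}K^{-1/2}$.
\item[(iii)] A run of length $\ell$ has between $cB^{2\ell/n}\ell^{-3/2}$ and $CB^{2\ell/n}\ell^{-3/2}$ fillings.
\end{itemize}
\end{lemma}

\pf For (i) we may assume $\ell\geq3$ and $\mu\leq\sqrt\ell$. Let $T$ be the exit time from $[-\mu,\sqrt\ell]$. By optional stopping, $S$ exits at the top with probability at most $(\mu+1)/\sqrt\ell$, and $\E T\leq C\mu\sqrt\ell$. Hence $S$ stays at or above $-\mu$ for $\ell$ steps with probability at most $C\mu/\sqrt\ell$. The same holds for $-S$.

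Now cut the steps into three nearly equal blocks. The partial sums of the first block are at least $-\mu$. Those of the last block, taken from the end, are at most $2\mu$. Given these two blocks, the sum of the middle block lies in a prescribed interval of length $2\mu$. Each requirement costs a factor $C\mu/\sqrt\ell$, which proves (i). For (ii), apply (i) with $2\mu$ before and after time $j$, and sum over $j$.

A filling is a path $Y$ with $\ell-1$ steps that joins two given points of $[1,2)$ and stays at or above $1$. It has $h=\ell t/n+O(1)$ up steps, so its probability under the law of $S$ has order $B^{-2\ell/n}$. The upper bound in (iii) now follows from (i). Each of the $\binom{\ell-1}{h}$ unrestricted paths has a cyclic shift that stays weakly above the chord joining its ends. This gives the lower bound. \qed

Next we arrange the residues on a cylinder. Let $(i,j)\in\Z^2$ represent the residue $i+js$, and define its {\em level} to be $\theta(i,j)=pi+2kj$. The points representing $0$ form a lattice with basis $(n,0),(-s,1)$. Since $ps-an=2k$ and $\gcd(a,p)=1$, the vector
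\[
v=-a(n,0)-p(-s,1)=(2k,-p)
\]
extends to a basis $v,w$ of this lattice, with $w=(w_1,w_2)$. We have $\theta(v)=0$, and we may take $\theta(w)=\det(v,w)=n$. As $\gcd(2k,w_1)=\gcd(n,s)=1$, the integer $w_1$ is odd.

The elements of the cylinder $\Z^2/\Z v$ are called {\em sites}, and we regard $g$ and $Y$ as functions of sites. There are $2k$ {\em columns}, indexed by $i$ modulo $2k$. For a site $z$, write $z^{\downarrow}=z-(0,1)$ and $z^{\leftarrow}=z-(1,0)$. Steps go from $z^{\downarrow}$ to $z$, and the sites $z^{\leftarrow}$ and $z$ are never both occupied. The {\em slab} $[u,u')$ is the set of sites with $u\leq\theta<u'$. A slab of thickness $n$ represents each residue once. Since $w_1$ is odd, so do the even columns of a slab of thickness $2n$, and so do its odd columns.

\begin{lemma}\label{lower}
We have $N(s,t)\geq e^{-Ck}BL^{1-3k/2}$.
\end{lemma}

\pf For $0<u\leq n$, select the even columns of the slab $[u,u+n-p)$. They do not represent $0$. If $z$ is selected, then $z+(1,0)+w$ lies in an even column of the slab $[u+n+p,u+2n)$, so its residue is not selected. Remove $O(1)$ sites from both ends of each selected column, so that it is entered by an opening step and left by a closing step. The result is a support with $k$ runs of length $L+O(1)$. By Lemma \ref{walk}(iii), it belongs to at least $e^{-Ck}BL^{-3k/2}$ admissible functions. Values of $u$ spaced $Ck$ apart give different supports, and there are at least $cL$ such values. \qed

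For the upper bound we introduce the two growth processes. Put $R=2k+p$, and let $\Gamma_u$ be the slab $[u-R,u)$. The {\em initial data} of $g$ at level $u$ consist of its values on the slab $[u-2k,u)$, which has one site in each column, together with the set of occupied sites of $\Gamma_u$.

The {\em forward process} starts from such data and visits the sites of the slab $[u,u+n)$ in order of increasing level. The step into $z$ is {\em frozen} if $z^{\downarrow}$ is empty and either the step is closing or $z^{\leftarrow}$ is occupied. In that case $z$ is declared empty. Otherwise the step is chosen to be up with probability $t/n$ and down with probability $s/n$. The output need not be admissible. For admissible $g$, let $P^+(g)$ be the probability that the process started from the initial data of $g$ reproduces $g$. This is a product over the steps that are not frozen, so it does not depend on $u$.

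The {\em backward process} is obtained by turning the picture through $180^\circ$ and exchanging $s$ and $t$. It decides $g(z)$ from $g(z+(0,1))$, it uses $z+(1,0)$ in place of $z^{\leftarrow}$, and opening and closing steps exchange their roles. A step that is not frozen, read in the original direction, is again up with probability $t/n$. Define $P^-(g)$ accordingly. For a set $E$ of admissible functions, put $P^\pm(E)=\sum_{g\in E}P^\pm(g)$.

\begin{lemma}\label{twoway}
For every set $E$ of admissible functions, $|E|\leq CB\sqrt{P^+(E)P^-(E)}$.
\end{lemma}

\pf Let $g$ be admissible. The opening steps go from $x-s$ to $x$, where $0\leq x<s$. The forward process makes a choice at such a step exactly when $g(x-1)=0$, and the backward process does so exactly when $g(x)>0$. Together they make $s+O(1)$ choices at opening steps. The closing steps go from $x$ to $x+s$, where $0\leq x<t$. The corresponding conditions are $g(x)>0$ and $g(x+1)=0$, so there are $t+O(1)$ choices at closing steps.

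A choice that leaves $g$ unchanged has probability $s/n$ at an opening step and $t/n$ at a closing step. If $g$ changes, these probabilities are multiplied by $t/s$ and $s/t$ respectively. Around the cycle of all $n$ steps, $g$ increases as often as it decreases, so the extra factors cancel. Therefore
\[
P^+(g)P^-(g)=(s/n)^{s+O(1)}(t/n)^{t+O(1)}\geq cB^{-2}.
\]
Take square roots, sum over $E$, and apply the Cauchy--Schwarz inequality. \qed

Call a site $z$ {\em weak} if $g(z)\leq1$ and $z^{\leftarrow}$ is empty. Let $M(g)$ be the number of weak residues. It is the number of $x$ with $g(x)=1$ plus the number of $x$ with $g(x)=g(x+1)=0$. In particular, it is unchanged when the picture is turned round.

We drive the forward process by two independent sources of up and down steps, both with the law above. Each site has its own {\em coin}, and each column has an infinite {\em stack} of independent steps. If the step into $z$ is not frozen and $g(z^{\downarrow})\leq1$, we use the coin of $z$. If $g(z^{\downarrow})\geq2$, we use the next unused entry of the stack of its column. The coins will control $M(g)$, and the stacks will give the power of $L$. The next lemma is the only place where the exclusion in (\ref{line}) is needed.

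\begin{lemma}\label{trap}
Suppose that $s>t$. Fix the level $u$, the initial data and all the stacks. The probability that the forward process produces an admissible $g$ with these initial data and with $M(g)=M$ is at most $e^{Ck-\eta M}$. If $s<t$, the same holds for the backward process.
\end{lemma}

\pf The two statements are symmetric, so let $s>t$. Call $z$ {\em exposed} if the step into $z$ is opening, $g(z^{\downarrow})\leq1$ and $z^{\leftarrow}$ is empty. This can be recognized just before $z$ is visited. The first site of every run is exposed.

Let $z$ be weak, and let $z'$ be the next site above it that is entered by an opening step. Either $z'$ is exposed, or a run begins between $z^{\leftarrow}$ and $(z')^{\leftarrow}$. So every weak site is within bounded distance of an exposed site, and the slab $[u,u+n)$ contains at least $cM(g)$ exposed sites.

Let $z=(i,j)$ be exposed. Go up column $i$ to the first closing step, and let $(i,j_1)$ and $(i,j_2)$ be the next two sites entered by opening steps. Then $j_2-j\leq C$. Since $s>t$, no two successive steps are closing, so $j_2-j_1\leq2$. Discard $z$ if $(i+1,j_2)$ has level at least $u+n$, or if $(i,j_1)$ represents $s-1$. This discards $O(k)$ sites. For the others, the step into $(i+1,j_1)$ is opening.

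When the process reaches such a site $z$, we describe a {\em trap}. This is a prescription for boundedly many coins at unvisited sites which forces two horizontally adjacent sites to be occupied.

\noindent Case 1: some site $(i-1,l)$ with $j<l\leq j_2$ is already known to be occupied. Prescribe up at $(i,j),\ldots,(i,j_2)$. Then $z$ becomes occupied. Neither an up coin nor a stack entry can lead from an occupied site to an empty one, so $(i,l)$ is occupied too.

\noindent Case 2: there is no such site. Prescribe
\begin{itemize}
\item down at those of $(i-1,j+1),\ldots,(i-1,j_2)$ whose state is not yet known;
\item down at $(i,j),\ldots,(i,j_2-1)$, and up at $(i,j_2)$;
\item up at $(i+1,j_1),\ldots,(i+1,j_2)$.
\end{itemize}
These sites are distinct. This is clear for $k\geq2$. For $k=1$ we have $(i+1,l)=(i-1,l+p)$ on the cylinder, and $j_1+p>j_2$ because $p\geq3$ by (\ref{line}). Under the prescription, column $i-1$ stays empty up to row $j_2$. Column $i$ has height at most one and is emptied by the closing step, so $(i,j_1)$ is empty. Hence $(i+1,j_1),\ldots,(i+1,j_2)$ are occupied. Finally, the step into $(i,j_2)$ is opening and not frozen, so $(i,j_2)$ is occupied as well.

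Run the process, and set a trap at each undiscarded exposed site that is farther than a suitable constant from all sites where traps were set earlier. Reveal the coins of each trap as soon as it is set. None of them has been revealed before. So, given everything revealed so far, they match the prescription with probability at least $c$. In the event under consideration, at least $cM-Ck$ traps are set and none is matched. The bound follows. \qed

Let $E(M)$ be the set of admissible functions with $M(g)=M$. For $1\leq q\leq k$ and $K\geq1$, let $E(M,q,K)$ consist of those $g\in E(M)$ that have at most $k-q$ runs of length at least $L-2K-C_0(M+k)$. The constant $C_0$ is specified by the following lemma, which is our main estimate.

\begin{lemma}\label{main}
There are $c_0,C_0>0$, depending only on $\Lambda$, such that for $M+k\leq c_0L$,
\[
|E(M)|\leq BL^{1-3k/2}e^{Ck-\eta M},\qquad
|E(M,q,K)|\leq BL^{1-3k/2}e^{Ck-\eta M}K^{-q/2}.
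\]
The number of admissible $g$ with $M(g)+k>c_0L$ is at most $Be^{-cL}$.
\end{lemma}

\pf Give a site the {\em sign} $+$ if it is occupied and in an even column, or empty and in an odd column. Give it the sign $-$ otherwise. Translation by $w$ reverses signs. Horizontal neighbours have different signs only if both are empty. Vertical neighbours have different signs only if $g$ takes the values $0$ and $1$ on them. So for $g\in E(M)$, the slab $[0,n)$ contains at most $2M$ neighbouring pairs with different signs.

The set $\Gamma_u$ is a closed lattice path around the cylinder. Indeed, its preimage in $\Z^2$ has one point for each value of $i-j$, and with $z$ it contains one of $z+(1,0)$ and $z-(0,1)$. If $c_0$ is small, the disjoint paths $\Gamma_R,\Gamma_{2R},\ldots,\Gamma_{(2M+1)R}$ all lie in the slab $[0,n)$, and the sign is constant on one of them. Translating by $w$ if necessary, we find a level $u$, from a fixed list of $4M+2$ values, such that all signs on $\Gamma_u$ are $+$. We start the forward process at this level.

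Let $m_i$ be one plus the number of weak sites in column $i$ of the slab $[u,u+n)$, so that $\sum m_i=M+2k$. Let $\ell_i$ be the number of stack entries that column $i$ uses in producing $g$. It differs by at most $m_i$ from the number of occupied sites in that column of the slab. Unless $z$ is weak, exactly one of $z^{\leftarrow}$ and $z$ is occupied. Since $p\leq\Lambda k$, the two ends of the slab cause only a bounded error, and we get
\begin{equation}\label{adjacent}
|\ell_{i-1}+\ell_i-L|\leq C(m_{i-1}+m_i).
\end{equation}

For odd $i$, the {\em track} $T_i$ is column $i$ of the slab $[u-2k,u+2n)$. Its two ends lie in $\Gamma_u$ and $\Gamma_{u+2n}$, so they are empty. Every run is therefore represented exactly once, as an unbroken part of one of the $k$ tracks. The part of $T_i$ in the slab $[u+n,u+2n)$ is the translate by $w$ of the even column $i'=i-w_1$ of the slab $[u,u+n)$. Thus $T_i$ has $\ell_i+\ell_{i'}$ stack steps. Since $i-i'$ is odd, an alternating sum of (\ref{adjacent}) gives
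\begin{equation}\label{tracklength}
|\ell_i+\ell_{i'}-L|\leq C_0(M+k)\leq L/2
\end{equation}
for suitable $C_0$ and $c_0$.

Let $S^{(i)}$ be the walk formed by the first $\ell_i$ entries of stack $i$, followed by the first $\ell_{i'}$ entries of stack $i'$. The other steps of $T_i$ form fewer than $m_i+m_{i'}$ maximal blocks, because each block after the first starts at a site with $g=1$. Throughout such a block $0\leq Y<3$. Put $\mu_i=3(m_i+m_{i'})$. Then at every site of $T_i$, the value of $Y$ is within $\mu_i-1$ of the current value of $S^{(i)}$. This has three consequences.
\begin{itemize}
\item The walk $S^{(i)}$ satisfies the event in Lemma \ref{walk}(i), with $\mu=\mu_i$ and $\ell=\ell_i+\ell_{i'}$.
\item Call $T_i$ {\em broken} if it has an empty site with at least $K$ stack steps on each side. In that case $S^{(i)}$ satisfies the event in Lemma \ref{walk}(ii). An unbroken track contains a run of length at least $\ell_i+\ell_{i'}-2K$. So every $g\in E(M,q,K)$ has at least $q$ broken tracks.
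\item The initial value of $g$ in column $i'$ is within $\mu_i$ of $S^{(i)}_{\ell_i}$. The rest of the initial data is determined by the signs on $\Gamma_u$. So, given the stacks, at most $\prod_{i\ {\rm odd}}(2\mu_i+1)$ initial data are possible.
\end{itemize}

Now fix $u$, the numbers $m_i$ and $\ell_i$, and $q$ tracks that are required to be broken, where $q=0$ is allowed. The $k$ walks $S^{(i)}$ use different stacks and have fixed lengths, so they are independent. Condition on the stacks and sum over the possible initial data. By Lemma \ref{walk}, the sum of $P^+(g)$ over the functions $g$ with these parameters is at most
\[
L^{-3k/2}K^{-q/2}\prod_{i\ {\rm odd}}C\mu_i^7 .
\]
If $s>t$, Lemma \ref{trap} gives a further factor $e^{Ck-\eta M}$.

There are $4M+2$ choices of $u$, at most $2^k$ choices of tracks, and $\binom{M+2k-1}{2k-1}$ choices of the $m_i$. By (\ref{adjacent}), there are then at most $(L+2)\prod_iC(m_{i-1}+m_i)$ choices of the $\ell_i$. The inequality of arithmetic and geometric means now yields
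\[
P^+(E(M,q,K))\leq(2+M/k)^{Ck}L^{1-3k/2}K^{-q/2},
\]
where for $q=0$ the set is $E(M)$. The same argument, turned round, bounds $P^-$. One of the two bounds has the further factor $e^{Ck-\eta M}$. Since $(2+M/k)^{Ck}\leq e^{C'k+\eta M/4}$ for some $C'$, Lemma \ref{twoway} gives the first two assertions with a smaller $\eta$.

For the last assertion, note that $g<n$, so there are at most $n^{2k}2^R\leq n^{Ck}$ initial data at level $0$. Lemmas \ref{twoway} and \ref{trap} give $|E(M)|\leq Bn^{Ck}e^{-\eta M}$ for every $M$. Sum over $M>c_0L-k$ and use $k\log n=o(L)$. \qed

Lemmas \ref{lower} and \ref{main} show that, under (\ref{standing}),
\begin{equation}\label{order}
N(s,t)=e^{O(k)}BL^{1-3k/2}.
\end{equation}

For the rest of this section $a,b,k$ are fixed, and implied constants may depend on them. Let $N_W$ be the number of admissible $g$ whose sign is constant on some slab of thickness $n-W$.

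\begin{lemma}\label{tight}
For every $\varepsilon>0$ there is an integer $W$ such that $N_W\geq(1-\varepsilon)N(s,t)$ for all large $n$.
\end{lemma}

\pf Apply (\ref{order}) and Lemma \ref{main} with $q=1$. There are constants $M_0$ and $K_0$ such that all but a fraction $\varepsilon$ of the admissible functions have $M(g)\leq M_0$ and at least $k$ runs of length at least $L-K_0$. Take such a function, and choose $u$ and the tracks as in the last proof. Implied constants may now depend on $\varepsilon$.

By (\ref{tracklength}), a track has $L+O(1)$ occupied sites. So each track $T_i$ contains exactly one of the long runs. This run covers the levels from some $u_i$ to $u_i+n-O(1)$, where $u\leq u_i\leq u+n+O(1)$.

Let $h=i+w_1\pm1$. Translating the long run of $T_h$ by $-w$, we see that column $i\pm1$ is occupied from level $u_h-n$ to level $u_h-O(1)$. This interval starts no later than $u_i+O(1)$. It can overlap the interval of the long run of $T_i$ only in bounded length, since the columns are adjacent. Hence $u_h\leq u_i+O(1)$. Every even residue modulo $2k$ is a sum of at most $k$ terms $w_1\pm1$, so all the $u_i$ are within $O(1)$ of each other. Thus the odd columns are occupied, and the even columns are empty, throughout a slab of thickness $n-O(1)$. \qed

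It remains to evaluate $N_W$. From $p(i+js)=\theta+anj$, the residue $x$ of a site $(i,j)$ in the slab $[0,n)$ satisfies
\[
px/n=(aj\bmod p)+\theta/n,\qquad\mbox{while}\qquad ps/n=a+2k/n .
\]
So the steps with both ends in this slab obey a rule that does not involve $n$:
\begin{equation}\label{periodic}
\mbox{the step into $(i,j)$ is opening if and only if }(aj\bmod p)<a .
\end{equation}
Suppose that $\rho$ of the $\ell+1$ steps touching a run are opening and $\varphi$ are closing. Define the {\em weight} $Q$ of the run to be $(a/p)^\rho(b/p)^\varphi$ times its number of fillings.

We use the following classical result, in the form of \cite[Theorems 1 and 3]{DW}. A fixed centred walk with bounded steps of variance $\sigma^2>0$, started at a fixed positive point, stays positive for $m$ steps with probability $(V+o(1))m^{-1/2}$ for some constant $V$. Conditioned on this event, its endpoint divided by $\sigma\sqrt m$ converges in distribution to a variable $\xi$ with density $ye^{-y^2/2}$ on $(0,\infty)$. We also use that a uniform path with a prescribed number of up steps, centred and rescaled, converges to a Brownian bridge \cite[Theorem 24.1]{Bil}. The splitting into three parts in the next proof follows \cite{DW}.

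\begin{lemma}\label{local}
There are constants $\gamma_j,\gamma'_j\geq0$, periodic in $j$ with period $p$, with the following property. Fix $\delta>0$. Suppose that a run has length $L+O(1)$, and that its first and last residues are represented by sites $(i,j)$ and $(i',j')$ of the slab $[\delta n,(1-\delta)n)$. Then, uniformly over such runs,
\[
Q=(\gamma_j\gamma'_{j'}+o(1))L^{-3/2}.
\]
\end{lemma}

\pf Let the steps be independent, up with probability $b/p$ and down with probability $a/p$, and put $\sigma_0^2=ab/p^2$. Every filling, with its two boundary steps, has $\varphi$ up steps and $\rho$ down steps. So $Q/\sigma_0^2$ is the probability that $g$, started from $1$ at the first residue, stays positive and equals $1$ at the last residue.

Fix $0<\tau<\min(\delta,1/2)$ and let $m=\lfloor\tau L\rfloor$. The first $m$ steps obey (\ref{periodic}). Along them, the quantity $pg+(al\bmod p)-p+1$, where $l$ is the current row, is a centred walk with steps $a$ and $-b$. It is positive exactly when $g$ is. So $g$ stays positive during these steps with probability $(V_j+o(1))m^{-1/2}$, where $V_j$ depends only on $j\bmod p$. Given this, its final value divided by $\sigma_0\sqrt L$ converges to $\sqrt\tau\,\xi$. The last $m$ steps, read backwards, give in the same way a constant $V'_{j'}$ and an independent copy $\xi'$ of $\xi$.

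On the middle part, $g$ differs by $O(1)$ from a centred walk with step variance $\sigma_0^2$, because $s/n=a/p+O(1/n)$. Consider the probability that it goes from $y\sigma_0\sqrt L$ to $y'\sigma_0\sqrt L$ and stays positive. This is a binomial probability times the probability that a bridge stays positive. After multiplication by $\sigma_0\sqrt L$ it is bounded, and it converges locally uniformly in $y,y'>0$ to $\psi_{1-2\tau}(y,y')$, where
\[
\psi_r(y,y')=(2\pi r)^{-1/2}e^{-(y-y')^2/(2r)}\big(1-e^{-2yy'/r}\big).
\]
Therefore
\[
L^{3/2}Q=\sigma_0V_jV'_{j'}\,\tau^{-1}\,\E\,\psi_{1-2\tau}(\sqrt\tau\,\xi,\sqrt\tau\,\xi')+o(1).
\]
The kernel $\psi_r$ maps $f_\tau(y)=y\tau^{-3/2}e^{-y^2/(2\tau)}$ to $f_{\tau+r}$. So $\tau^{-1}$ times the expectation equals $\int_0^\infty f_{1/2}^2=\sqrt{\pi/2}$, which does not depend on $\tau$. \qed

\noindent{\it Proof of Theorem \ref{count}.} Assign types to all steps of the cylinder by the rule (\ref{periodic}). A {\em wall} is a set of occupied sites of the cylinder such that
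\begin{itemize}
\item no two of its sites are horizontal neighbours;
\item it is entered only by opening steps and left only by closing steps;
\item for some $u$ and $W\geq0$, all signs below level $u$ are $-$ and all signs from level $u+W$ on are $+$.
\end{itemize}
The least possible $W$ is the {\em width} of the wall. Translation by $(0,p)$ maps walls to walls and raises levels by $2kp$. There are finitely many translation classes of each width.

Fix $W$ and a small $\delta>0$. A function counted by $N_W$ has constant sign on a slab $[u+W,u+n)$ with $0\leq u<n$. Each $u$ allows $O_W(1)$ supports. Each support has $k$ runs of length $L+O_W(1)$, and $O_W(1)$ other elements. By Lemma \ref{walk}(iii), the levels $u$ within $2\delta n$ of $0$ or $n$ contribute $O_W(\delta BL^{1-3k/2})$.

For the other $u$, the sign is $-$ on the slab $[0,u)$, because the site $(0,0)$ is empty. It is then $+$ on the slab $[u+W,n)$. So within the slab $[0,n)$ the support agrees with a wall of width at most $W$. Conversely, every wall of width at most $W$ in such a position defines a support. Each translation class occurs $(1-4\delta)L/p+O_W(1)$ times.

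We count the functions with one of these supports. Let $D_s$ be the number of $x<s$ such that $x$ and $x+1$ are both empty, and define $D_t$ likewise. We have $x<s$ exactly when $x$ is entered by an opening step, and $x<t$ exactly when $x$ is left by a closing step. So $D_s$ and $D_t$ depend only on the class of the wall. Since $0$ and $s$ are empty, there are $(s-D_s)/2$ occupied residues less than $s$. This is the number of opening steps that touch the support. Similarly, $(t-D_t)/2$ closing steps touch it. The number of functions is therefore
\begin{equation}\label{product}
(p/a)^{(s-D_s)/2}(p/b)^{(t-D_t)/2}\prod_{\rm runs}Q .
\end{equation}

From $ps=an+2k$ and $pt=bn-2k$ we get $(p/a)^s(p/b)^t\sim B^2$. The weights of the short runs depend only on the class of the wall. The $k$ long runs begin where the $k$ upward infinite strings of the wall begin, and they end where its $k$ downward infinite strings end. The matching of beginnings with ends may depend on $n$. However, the constant in Lemma \ref{local} factors, so the matching does not affect the product. Hence (\ref{product}) equals $(\omega+o(1))BL^{-3k/2}$, where $\omega\geq0$ depends only on the class.

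Letting $n\to\infty$ and then $\delta\to0$, we obtain
\[
\frac{N_W}{BL^{1-3k/2}}\longrightarrow\frac1p\sum_{{\rm width}\leq W}\omega ,
\]
where the sum is over classes of walls. By (\ref{order}) these sums are bounded. By Lemma \ref{tight}, the ratio $N(s,t)/(BL^{1-3k/2})$ converges to $p^{-1}\sum\omega$, summed over all classes. The limit is positive by Lemma \ref{lower}, and we take $\kappa=(2k)^{3k/2-1}p^{-1}\sum\omega$. For $a=b=1$ we have $B\sim2^{n/2}$, which gives the last assertion. \qed

\section{Proofs of Theorems \ref{law} and \ref{shape}}

We return to the general assumptions (\ref{standing}), and let $g$ be a uniformly random admissible function. Given its support, the fillings of the runs are independent and uniform. We first describe the lengths of the runs and then their fillings. In this section, $\ell_1\geq\ell_2\geq\cdots$ are the run lengths, followed by zeros.

\begin{lemma}\label{lengths}
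The probability that $\ell_1>3L$ is at most $e^{-cL}$. Moreover, in probability,
\[
\frac1{kL}\Big(\sum_{i\leq k}|\ell_i-L|+\sum_{i>k}\ell_i\Big)\longrightarrow0 .
\]
\end{lemma}

\pf If $M(g)+k\leq c_0L$, then every run lies in a track and $\ell_1\leq3L$. So the first assertion follows from Lemma \ref{main} and (\ref{order}).

Fix a small $\delta>0$. By the same two results, $C_0(M(g)+k)\leq\delta L/2$ with probability tending to one. Take $K=\delta L/4$ and $q=\lceil\delta k\rceil$. The sets $E(M,q,K)$ with $M+k\leq c_0L$ have total probability at most $(e^{C}K^{-\delta/2})^k$, which tends to zero. So with probability tending to one, at least $(1-\delta)k$ runs have length at least $(1-\delta)L$. Then $\sum_{i\leq k}(L-\ell_i)_+\leq2\delta kL$. Since $\sum_i\ell_i\leq n/2=kL$, the displayed quantity is at most $4\delta$. \qed

Put $\sigma=\sqrt{st}/n$. The {\em profile} of a run of length $\ell$ is the function $G$ on $(0,1]$ such that $\sigma\sqrt\ell\,G(\tau)$ is the value of $g$ at the $\lceil\tau\ell\rceil$-th residue of the run.

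\begin{lemma}\label{profile}
For a uniform filling, each moment of $\max G$ is bounded, uniformly over all runs. Along any sequence of runs with $\ell\to\infty$, the profile converges in distribution in $L^2[0,1]$ to a standard Brownian excursion $\ex$.
\end{lemma}

\pf We may assume that $m=\ell-1$ is large. Let $U_j$ be the number of up steps among the first $j$ steps inside the run, so that $g=U_j-jt/n+O(1)$. The path $U$ has increments $0$ and $1$, and it goes from $0$ to a given value $h=mt/n+O(1)$. It is uniform subject to $Y\geq1$. This condition says that $U$ stays weakly above a certain line, its {\em floor}, which lies at most one unit below its chord.

By inclusion--exclusion, there is $h'$ prime to $m$ with $|h-h'|\leq m^{o(1)}$. Put $\Delta=|h-h'|+1$. Let $D$ be uniform among the paths of $m$ steps from $0$ to $h'$ that stay weakly above their chord. As $\gcd(h',m)=1$, we obtain $D$ from a uniform unrestricted path by a cyclic shift to its unique lowest point relative to the chord. The unrestricted path converges to a Brownian bridge. By Vervaat's theorem \cite{Ver}, a Brownian bridge shifted cyclically to its minimum is a standard excursion. Hence $(D_j-jh'/m)/(\sigma\sqrt m)$ converges to $\ex$ in the uniform topology. Its maximum is at most twice the largest rescaled deviation of the unrestricted path from its chord. Each half of that path has bounded density with respect to independent steps of mean $h'/m$. So Doob's inequality bounds every moment of the maximum.

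There is a coupling of $U$ with two copies $D'$ and $D''$ of $D$ such that
\[
D'-\Delta\leq U\leq D''+\Delta .
\]
This is the standard monotone coupling. The endpoints and the floors of the three families of paths are ordered in this way, and so are their highest paths. Start from the highest paths. Repeatedly choose an interior time and a direction at random, and move each path at that time to its largest, or smallest, permitted value. These moves preserve the order, and the three laws converge to the uniform ones.

The upper inequality gives the moment bound. Also, $U_j-D'_j+\Delta$ is nonnegative and has mean at most $2\Delta=o(\sqrt m)$. So the rescaled difference of $U$ and $D'$ tends to zero in $L^1[0,1]$ in probability. Its uniform norm is bounded in probability, so it also tends to zero in $L^2[0,1]$. \qed

Put $H=\sigma\sqrt L$, so that $\Theta=nH$. Let $f$ be one of the functions $y^2$ and $(y-y_0)_+$, where $y_0\geq0$. If $G_i$ is the profile of the $i$-th run, define
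\begin{equation}\label{functional}
I(f)=\frac1n\sum_xf\big(g(x)/H\big)=\frac1{2k}\sum_i\frac{\ell_i}L\int_0^1f\Big(\sqrt{\ell_i/L}\;G_i(\tau)\Big)\,d\tau .
\end{equation}
The set $\beta(\lambda)$ has $\sum_xg(x)$ elements, and their sum is $\sum_x\big(xg(x)+n\binom{g(x)}2\big)$. So (\ref{size}) gives
\begin{equation}\label{sizeI}
|\lambda|/\Theta^2=\tfrac12I(y^2)-\tfrac12I(y)^2+O\big(I(y)/H\big).
\end{equation}

Condition on a support with $\ell_1\leq3L$. The terms of the last sum in (\ref{functional}) are independent. By Lemma \ref{profile}, the contribution $Z_i$ of the $i$-th run to $I(f)$ satisfies
\begin{equation}\label{norm}
(\E Z_i^r)^{1/r}=O_r\big(\ell_i/(kL)\big)\qquad(r\geq1).
\end{equation}
The other supports have probability at most $e^{-cL}$, where $L\geq\sqrt n$, and we always have $|\lambda|\leq n^4$. It follows that all moments of $|\lambda|/\Theta^2$ are bounded.

We need two known facts about $\ex$. Its value at an independent uniform time has density $4ye^{-2y^2}$ \cite{Chu}. In particular, $\E\int\ex=\sqrt{\pi/8}$ and $\E\int\ex^2=1/2$. Also $\E(\int\ex)^2=5/12$; see \cite{Jan}.

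\noindent{\it Proof of Theorem \ref{law}.} Let $k$ be fixed. By Lemma \ref{lengths}, $\ell_i/L\to1$ in probability for $i\leq k$. By the same lemma and (\ref{norm}), the other runs contribute $o(1)$ to (\ref{functional}) in probability. Lemma \ref{profile} now gives the joint convergence
\[
\big(I(y^2),I(y)\big)\longrightarrow\Big(\frac1{2k}\sum_{i=1}^k\int\ex_i^2,\ \frac1{2k}\sum_{i=1}^k\int\ex_i\Big)
\]
in distribution. Substituting in (\ref{sizeI}) and using $\Theta^2=stn/(2k)$, we obtain the stated limit. All moments converge, because they are all bounded. The mean of the limit is
\[
\frac1{16k}-\frac1{16k^3}\Big(\frac{5k}{12}+\frac{\pi k(k-1)}8\Big)=\frac{24k-10-3\pi(k-1)}{384k^2},
\]
which proves (\ref{mean}). \qed

\noindent{\it Proof of Theorem \ref{shape}.} The estimate for $N(s,t)$ is (\ref{order}). By (\ref{norm}), the variance of $I(f)$, given a support with $\ell_1\leq3L$, is $O(1/k)$. Lemmas \ref{lengths} and \ref{profile}, together with (\ref{norm}), show that its conditional mean converges in probability to $\frac12\E\int f(\ex)$. Since $k\to\infty$, we get
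\[
I(f)\longrightarrow\int_0^\infty 2yf(y)e^{-2y^2}\,dy
\]
in probability. Thus $I(y^2)\to1/4$ and $I((y-y_0)_+)\to F(y_0)$. By (\ref{sizeI}), $|\lambda|/\Theta^2\to1/8-\pi/64$. The means converge too, so $\E|\lambda|\sim(8-\pi)stn/(128k)$. This agrees with (\ref{mean}) as $k\to\infty$.

The number of elements of $\beta(\lambda)$ that are at least $y_0\Theta$ equals
\[
\sum_x\big(g(x)-y_0H\big)_++O(n)=\Theta\big(F(y_0)+o(1)\big)
\]
in probability. Taking $y_0=0$, we find that the number $m$ of parts is $\Theta(F(0)+o(1))$. The function $F$ is continuous and strictly decreasing. So for $y>0$ and $i=\lceil\Theta F(y)\rceil$, the $i$-th largest element $h_i$ of $\beta(\lambda)$ satisfies $h_i/\Theta\to y$ in probability. The limit shape now follows from $\lambda_i=h_i-m+i$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Amd} T. Amdeberhan, Theorems, problems and conjectures, arXiv:1207.4045.
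\bibitem{And} J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, Discrete Math. 248 (2002), 237--243.
\bibitem{AHJ} D. Armstrong, C.R.H. Hanusa and B.C. Jones, Results and conjectures on simultaneous core partitions, European J. Combin. 41 (2014), 205--220.
\bibitem{Ay1} M.C. Aydemir, Maximum length and size of simultaneous core partitions with distinct parts, arXiv:2610.35322.
\bibitem{Ay2} M.C. Aydemir, Counting $(s,ms\pm2)$-core and $(s,ms\pm3)$-core partitions with distinct parts, arXiv:2612.39177.
\bibitem{BNY} J. Baek, H. Nam and M. Yu, A bijective proof of Amdeberhan's conjecture on the number of $(s,s+2)$-core partitions with distinct parts, Discrete Math. 341 (2018), 1294--1300.
\bibitem{Bil} P. Billingsley, Convergence of Probability Measures, Wiley, New York, 1968.
\bibitem{Chu} K.L. Chung, Excursions in Brownian motion, Ark. Mat. 14 (1976), 155--177.
\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, Ann. Probab. 43 (2015), 992--1044.
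\bibitem{EZ} C. Even-Zohar, Sizes of simultaneous core partitions, arXiv:2003.13671.
\bibitem{Jan} S. Janson, Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, Probab. Surv. 4 (2007), 80--145.
\bibitem{Joh} P. Johnson, Lattice points and simultaneous core partitions, Electron. J. Combin. 25 (2018), P3.47.
\bibitem{KST} J. Koml\'os, E. Sergel and G. Tusn\'ady, The asymptotic normality of $(s,s+1)$-cores with distinct parts, arXiv:1809.00412.
\bibitem{NS} R. Nath and J.A. Sellers, Abaci structures of $(s,ms\pm1)$-core partitions, Electron. J. Combin. 24 (2017), P1.5.
\bibitem{Par} K. Paramonov, Cores with distinct parts and bigraded Fibonacci numbers, Discrete Math. 341 (2018), 875--888.
\bibitem{Str} A. Straub, Core partitions into distinct parts and an analog of Euler's theorem, European J. Combin. 57 (2016), 40--49.
\bibitem{Ver} W. Vervaat, A relation between Brownian bridge and Brownian excursion, Ann. Probab. 7 (1979), 143--149.
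\bibitem{Xio} H. Xiong, Core partitions with distinct parts, Electron. J. Combin. 25 (2018), P1.57.
\bibitem{YQJZ} S.H.F. Yan, G. Qin, Z. Jin and R.D.P. Zhou, On $(2k+1,2k+3)$-core partitions with distinct parts, Discrete Math. 340 (2017), 1191--1202.
\bibitem{ZZ} A. Zaleski and D. Zeilberger, Explicit expressions for the expectation, variance and higher moments of the size of a $(2n+1,2n+3)$-core partition with distinct parts, J. Difference Equ. Appl. 23 (2017), 1241--1254.
\end{thebibliography}

\end{document}
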